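\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,cite}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\inv}{^{-1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

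\numberwithin{equation}{section}

\title[Yoneda algebras of bands]{Triangular algebras defined over the sphere spectrum are Yoneda algebras of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A left regular band is a semigroup satisfying $x^2=x$ and $xyx=xy$. Steinberg has shown that band algebras have quiver presentations over the integers. We prove a cohomological converse and find its exact range. Let $A$ be the integral path algebra of an acyclic quiver modulo an admissible ideal. We construct a single left regular band that has a semisimple module with Yoneda algebra $k\otimes A$ over every field $k$ whose characteristic is zero or at least half the number of vertices. Over the integers, such a realization exists if and only if $A$ lifts to the sphere spectrum. This condition is not automatic. For every prime $p$ there is an $A$ whose reduction modulo $p$ is not even derived equivalent to a corner of a finite monoid algebra.
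\end{abstract}
\maketitle

\section{Introduction}
Left regular bands came to representation theory from probability. Random walks driven by the faces of a hyperplane arrangement were analyzed by Bidigare, Hanlon and Rockmore~\cite{BHR} and by Brown and Diaconis~\cite{BD}. Brown~\cite{Brown} saw that the analysis needs only the identities $x^2=x$ and $xyx=xy$. Over a field $k$, a finite semigroup $B$ satisfying these identities has one simple module $k_X$, of dimension one, for each element $X$ of its support semilattice $\Lambda(B)$.

The extensions between these modules have been studied ever since. Saliola found the quiver of $kB$~\cite{Saliola} and, for hyperplane arrangements, the relations~\cite{Saliolahyperplane}. Margolis, Saliola and Steinberg identified all the groups $\Ext^q_{kB}(k_X,k_Y)$ with cohomology groups of order complexes~\cite{MSS}. For CW left regular bands, they showed that the Yoneda algebra is the incidence algebra of $\Lambda(B)$~\cite{memoirs}. Steinberg~\cite{Steinberg} then proved that the integral algebra of any band, if it is unital, has the form $\ZZ Q/I$ with $I$ \emph{admissible}. This means that $\ZZ Q/I$ is free abelian and that $J^m\subseteq I\subseteq J^2$ for some $m$, where $J$ is the arrow ideal. He has since treated $\mathcal R$-trivial semigroups~\cite{SteinbergR}.

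These results start from a band and compute an algebra. Much less is known about which algebras can come out, although path algebras of acyclic quivers are known to be left regular band algebras~\cite{MSS}. Is being defined over $\ZZ$ the only constraint on the homological algebra of a left regular band? We answer this question for the Yoneda algebras of sets of simple modules, up to regrading.

Let $Q$ be a finite acyclic quiver and let $A=\ZZ Q/I$ with $I$ admissible. Write $\varepsilon_v$ for the idempotent and $\ZZ_v$ for the rank one module at a vertex $v$. Let $g$ be the largest projective dimension of the $\ZZ_v$. The normalized bar resolution over $\ZZ^{Q_0}$ shows that $g$ is at most the length of the longest path in $Q$.

\begin{theorema}
There exist a finite left regular band monoid $B$, distinct elements $X_v\in\Lambda(B)$ and integers $d_v$, for $v\in Q_0$, with the following property. If $k$ is a commutative ring in which all primes $p\leq g/2$ are invertible, then
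\[\Ext^q_{kB}(k_{X_v},k_{X_w})\cong\begin{cases}k\otimes\varepsilon_wA\varepsilon_v, & \text{if}\ q=d_w-d_v,\\ 0, & \text{else,}\end{cases}\]
and these isomorphisms identify the Yoneda algebra of $\bigoplus_v k_{X_v}$ with $k\otimes A$.
\end{theorema}

In particular, every quotient of $\QQ Q$ by an admissible ideal is the Yoneda algebra of a semisimple module over a left regular band. At small primes a new constraint appears. We say that $A$ \emph{lifts to the sphere spectrum} $\Sph$ if $A\simeq \ZZ\otimes_{\Sph}\til A$ for a connective associative ring spectrum $\til A$. A perfect complex $T$ over a ring \emph{realizes} an algebra $A'$ if $\End(T)\cong A'$ and $\Ext^q(T,T)=0$ for $q\neq 0$. Thus Theorem~A says that $\bigoplus_v k_{X_v}[d_v]$ realizes $k\otimes A$.

\begin{theoremb}
The following are equivalent.
\begin{enumerate}
\item There are $B$, $X_v$ and $d_v$ for which the conclusion of Theorem~A holds over $\ZZ$, and hence over every commutative ring.
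\item Some perfect complex over the integral algebra of some monoid realizes $A$.
\item $A$ lifts to the sphere spectrum.
\end{enumerate}
\end{theoremb}

\begin{theoremc}
For every prime $p$, there exist an acyclic quiver $Q$ and an admissible ideal $I$ of $\ZZ Q$ such that no perfect complex over the $\FF_p$-algebra of a finite monoid realizes $\FF_p\otimes\ZZ Q/I$.
\end{theoremc}

So the simple modules of left regular bands already realize every such $A$ that any monoid can realize, and the ring of definition that decides the matter is $\Sph$. The theorem behind these results, Theorem~\ref{t:main}, prescribes the derived endomorphism algebra, and hence all higher products as well. We do not classify band algebras up to isomorphism, and we do not claim that the bound $g/2$ is optimal.

The closest realization theorems for monoids concern the self-extensions of the trivial module, which vanish for left regular band monoids. Martinian and Steinberg~\cite{MaS} obtained wedges of simply connected Moore spaces as classifying spaces of finite monoids, and Ben-Bassat~\cite{BenBassat} obtained all simply connected finite complexes. Our plan of attaching one exceptional object at a time is modeled on Orlov's realization of exceptional collections on projective varieties~\cite{Orlov}. The difficulty for bands is that a new simple module can be attached only along combinatorial data lying over the poset of the band. We overcome it by arranging that the chosen simple modules have the same extensions over the band as over its poset, and that this property survives each step. Theorem~C rests on the classical fact that the mod $p$ Moore spectrum is not an associative ring spectrum.

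\section{Left regular bands}\label{s:bands}
All bands are finite and all modules are right modules. Dualizing gives the corresponding statements for left modules. The facts in this paragraph can be found in~\cite[Chapter~2]{memoirs}. Let $B$ be a left regular band monoid. It is partially ordered by putting $x\leq w$ if $x\in wB$, and its down-sets are the subsets closed under right multiplication. The support map $\sigma(x)=Bx$ is a strictly increasing homomorphism onto the semilattice $\Lambda(B)$ of principal left ideals, and
\begin{equation}\label{eq:support}
xb=x\iff \sigma(b)\geq\sigma(x).
\end{equation}
Put $B_{\geq X}=\{b\in B\mid \sigma(b)\geq X\}$. For a commutative ring $k$, the module $k_X$ is $k$ with the elements of $B_{\geq X}$ acting as $1$ and all other elements acting as $0$.

A \emph{system of complexes} $K$ on a finite poset $P$ consists of a finite set $V$ and simplicial complexes $K(x)$ with vertices in $V$, for $x\in P$, such that $K(w)\subseteq K(x)$ whenever $x\leq w$. Each $K(x)$ contains the empty face. We now build a band $B'$ from a system of complexes on $B$.

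Give $\{0,+,-\}^V$ the product in which $(cc')_v=c_v$ if $c_v\neq0$, and $(cc')_v=c'_v$ otherwise. This is the face monoid of a cube. We write $c=[\alpha,\tau]$, where $\alpha=\{v\mid c_v=+\}$ and $\tau=\{v\mid c_v\neq -\}$. Then $[\alpha,\tau]\leq[\alpha',\tau']$ if and only if $\alpha\supseteq\alpha'$ and $\tau\subseteq\tau'$. The left regular band monoid $C=B\times\{0,+,-\}^V$ has the down-sets
\[G=\{(x,[\alpha,\tau])\mid \tau\in K(x)\},\qquad D=\{(x,[\alpha,\tau])\in G\mid \alpha\neq\emptyset\}.\]
Over each $x$, these are the usual cubical subdivisions of the cone on $K(x)$ and of $K(x)$ itself; cf.~\cite{BP}.

Let $H$ be the right $C$-set obtained by gluing a second copy of $G$ to $C$ along $D$. From now on $G$ denotes this second copy, so that $H=C\cup G$ and $C\cap G=D$. The folding map $\pi\colon H\to C$ is equivariant and $h\pi(h)=h$ for all $h\in H$. Hence $hh'=h\pi(h')$ is an associative and idempotent product on $H$. Moreover,
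\[hh'h=h\pi(h)\pi(h')\pi(h)=h\pi(h)\pi(h')=hh'.\]
Let $B'=H\cup\{y\}$ be the left regular band obtained by adjoining an identity $y$. Since $hB'=hC$ for $h\in H$, both $C$ and $G$ are down-sets of $B'$ and carry their original orders.

Let $\rho\colon B'\to B$ be the monoid homomorphism that takes the first coordinate on $H$ and sends $y$ to $1$. Define $\iota\colon B\to G$ by $\iota(x)=(x,[\emptyset,\emptyset])$. As $[\emptyset,\emptyset]$ is a left zero,
\begin{equation}\label{eq:iota}
\iota(x)b=\iota(x\rho(b))\qquad (x\in B,\ b\in B').
\end{equation}
Thus $\iota$ is an order isomorphism onto the down-set $\iota(1)B'$. By \eqref{eq:support},
\begin{equation}\label{eq:contraction}
B'_{\geq\sigma(\iota(x))}=\rho\inv(B_{\geq\sigma(x)}).
\end{equation}

Posets are viewed as spaces via their order complexes. Recall that comparable order-preserving maps are homotopic, and that an order-preserving map is a homotopy equivalence if the preimage of each principal down-set is contractible~\cite[1.3, 1.6]{Quillen}. For $W\subseteq B'$ and $x\in B$, put $W_x=\{b\in W\mid\rho(b)\geq x\}$.

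\begin{Lemma}\label{l:topology}
Let $x\in B$.
\begin{enumerate}
\item The posets $B'_x$, $C_x$ and $G_x$ are contractible.
\item The map $D_x\to K(x)\setminus\{\emptyset\}$ given by $(w,[\alpha,\tau])\mapsto\tau$ is a homotopy equivalence, natural in $x$.
\item The poset $H_x\setminus\iota(B)$ is contractible.
\end{enumerate}
\end{Lemma}
\begin{proof}
The posets $B'_x$ and $C_x$ have greatest elements, and $G_x$ is contracted by
\[(w,[\alpha,\tau])\geq(x,[\alpha,\tau])\leq(x,[\emptyset,\tau])\geq(x,[\emptyset,\emptyset]).\]
For (2), the preimage of the set of nonempty faces of $\tau\in K(x)$ is contracted by
\[(w,[\alpha,\tau'])\geq(x,[\alpha,\tau'])\leq(x,[\alpha,\tau])\geq(x,[\tau,\tau]).\]

For (3), we show that the inclusion of $C_x$ in $H_x\setminus\iota(B)$ is a homotopy equivalence. Let $b\in H_x\setminus\iota(B)$. If $b\in C_x$, then $\{c\in C_x\mid c\leq b\}$ has a greatest element. Otherwise $b=(w,[\emptyset,\tau])\in G$ with $\tau\neq\emptyset$. The elements of $C_x$ below $b$ are then the $(u,[\alpha,\tau'])$ with $x\leq u\leq w$ and $\emptyset\neq\alpha\subseteq\tau'\subseteq\tau$. This poset is contracted by the maps used for (2).
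\end{proof}

\section{Exceptional sequences}
We use stable $\infty$-categories and ring spectra as in~\cite{HA}. We write $\hom(E,F)$ for the mapping spectrum and $\en(E)$ for the endomorphism ring spectrum. Colimits and tensor products are derived, and functors between stable $\infty$-categories are exact. Ordinary rings are regarded as discrete ring spectra. For an ordinary ring $\Gamma$, the $\infty$-category $\Mod(\Gamma)$ is then the derived category, $\pi_{-q}\hom=\Ext^q$, and $\Perf(\Gamma)$ consists of the perfect complexes. A spectrum is \emph{$c$-connective} if its homotopy groups vanish in degrees below $c$.

We shall use three standard facts from~\cite[Chapter~7]{HA}. First, the thick subcategory generated by an object $E$ of $\Mod(\Gamma)$ is equivalent to $\Perf(\en(E))$. Second, mapping spectra between perfect modules commute with extension of the commutative ground ring. Third, if $\Gamma\to\Gamma'$ is a map of connective ring spectra that is bijective on $\pi_0$, then finitely generated projective $\Gamma'$-modules lift to $\Gamma$, and base change preserves the lowest nonzero homotopy group of a bounded below module. We refer to this last statement as the Hurewicz theorem.

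Unless stated otherwise, $R$ is obtained from $\Sph$ by inverting a set of primes, and $R_0=\pi_0R\subseteq\QQ$. The extreme cases are $R=\Sph$ and $R=\QQ$. In this section, let $k$ be either $R$ or $\ZZ$. Since $\pi_0k$ is a principal ideal domain, each perfect $k$-module is built from finitely many shifts of $k$.

A sequence $E_1,\ldots,E_n$ in a $k$-linear stable $\infty$-category is \emph{exceptional over $k$} if each unit $k\to\en(E_i)$ is an equivalence and, for $i<j$, one has that $\hom(E_i,E_j)=0$ and $\hom(E_j,E_i)$ is a perfect $k$-module. We write $\langle E_1,\ldots,E_n\rangle$ for the smallest full stable subcategory containing the $E_i$. The next lemma is a form of the familiar mutation and gluing constructions~\cite{Bondal,Orlov}.

\begin{Lemma}\label{l:glue}
Let $E_1,\ldots,E_n$ be exceptional over $k$ and let $\mathcal C=\langle E_1,\ldots,E_{n-1}\rangle$.
\begin{enumerate}
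\item There is $N\in\mathcal C$ such that $\hom(E_n,-)\simeq\hom(N,-)$ on $\mathcal C$.
\item Let $\mathcal C'$ and $N'$ arise in the same way from an exceptional sequence $E'_1,\ldots,E'_n$. A $k$-linear equivalence $\mathcal C\to\mathcal C'$ taking $N$ to $N'[d]$ extends to a $k$-linear equivalence $\langle E_1,\ldots,E_n\rangle\to\langle E'_1,\ldots,E'_n\rangle$ taking $E_n$ to $E'_n[d]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $L_n=E_n$ and, for $i=n-1,\ldots,1$, put
\[L_i=\fib\bigl(L_{i+1}\to\hom(L_{i+1},E_i)^\vee\otimes_kE_i\bigr).\]
By descending induction, $\hom(L_i,E_j)=0$ for $i\leq j<n$. The cofiber $N$ of $L_1\to E_n$ belongs to $\mathcal C$ and satisfies (1).

Let $\mathcal A$ be the $\infty$-category of arrows $L\to M$ with $L\in\langle E_n\rangle\simeq\Perf(k)$ and $M\in\mathcal C$. It is generated by $E_n\to 0$ and the arrows $0\to M$. The cofiber functor sends these to $E_n[1]$ and $M$, and it preserves the mapping spectra between them. Hence $\mathcal A\simeq\langle E_1,\ldots,E_n\rangle$. By (1), $\mathcal A$ is the $\infty$-category of triples $(W,M,W\otimes_kN\to M)$ with $W\in\Perf(k)$, and this depends only on $\mathcal C$ and $N$. Replacing $E'_n$ by $E'_n[d]$, we obtain (2).
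\end{proof}

\section{Band algebras over ring spectra}
For a space $Z$, put $R[Z]=R\otimes\Sigma^\infty_+Z$. A \emph{presheaf} on a finite poset $P$ is a functor $P^{\mathrm{op}}\to\Mod(R)$. For a convex subset $W\subseteq P$, let $\one_W$ be the presheaf that is constant with value $R$ on $W$ and zero elsewhere, and put $\one_x=\one_{\{x\}}$. A down-set $W'$ of $W$ gives a cofiber sequence
\[\one_{W'}\to\one_W\to\one_{W\setminus W'}.\]
The representable presheaves are the $\one_{P_{\leq x}}$, and each $\one_x$ lies in the stable subcategory that they generate.

\begin{Lemma}\label{l:upset}
Let $U$ be an up-set of $P$ and let $z\in P$. If $z\notin U$, then $\hom(\one_z,\one_U)=0$. If $z\in U$, then
\[\hom(\one_z,\one_U)\simeq\fib\bigl(R\to\hom(R[U\cap P_{<z}],R)\bigr).\]
\end{Lemma}
\begin{proof}
The presheaf $\one_U$ is the right Kan extension of the constant presheaf on $U$. Therefore, $\hom(\one_W,\one_U)\simeq\hom(R[W\cap U],R)$ for each down-set $W$. Apply this to $P_{<z}\subseteq P_{\leq z}$.
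\end{proof}

A system of complexes $K$ on $P$ gives a presheaf $\til K$ with
\[\til K(x)=\fib(R[|K(x)|]\to R).\]

\begin{Lemma}\label{l:strict}
If $F$ lies in the stable subcategory generated by the representable presheaves, then $F[d]\simeq\til K$ for some integer $d$ and some system of complexes $K$.
\end{Lemma}
\begin{proof}
Call a diagram of pointed spaces on $P^{\mathrm{op}}$ \emph{finite} if it is built by finite homotopy colimits from representable diagrams with a disjoint base point. For finite $T$ and $T'$, the map
\[R_0\otimes\colim_m\,[\Sigma^mT,\Sigma^mT']\to\pi_0\hom(R\otimes\Sigma^\infty T,R\otimes\Sigma^\infty T')\]
is bijective. Indeed, the two sides extend to cohomology theories in $T$ that agree on representables. So, after a shift and multiplication by a unit of $R_0$, any map between shifts of $R\otimes\Sigma^\infty T$ and $R\otimes\Sigma^\infty T'$ comes from a map of finite diagrams. The class of such shifts is therefore closed under cofibers. Hence $F[d]\simeq R\otimes\Sigma^\infty T$ for some $d$ and some finite $T$.

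Regard $T$ as a strict diagram of spaces, each of the homotopy type of a finite complex. It remains to find $K$ and compatible homotopy equivalences $|K(x)|\to T(x)$. We work downward along a linear extension of $P$, arranging that each nonempty simplex belongs to $K(w)$ for a greatest $w$. At the step $x$, this condition ensures that the maps already chosen glue to a map to $T(x)$ from $L=\bigcup_{w>x}K(w)$. By simplicial approximation and a triangulated mapping cylinder, this map extends to a homotopy equivalence from a finite simplicial complex $K(x)$ containing $L$. Subdivide away from $L$ so that $L$ is a full subcomplex, and use new names for the vertices outside $L$. The condition on simplices is then preserved.
\end{proof}

Now let $B$ be a left regular band monoid. Then $R[B]$ is a ring spectrum, and $k\otimes_RR[B]=kB$ for every commutative $R_0$-algebra $k$. The module $R[xB]$ is a retract of $R[B]$, and $\hom(R[xB],N)$ is the retract of $N$ with homotopy groups $(\pi_*N)x$. For $X=\sigma(x)$, let $S_X$ be the cofiber of $R[xB\setminus\{x\}]\to R[xB]$. By \eqref{eq:support}, it is the reduced $R$-linearization of a two-element pointed $B$-set that depends only on $X$, and $k\otimes_RS_X=k_X$.

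Let $\Phi$ be the colimit-preserving functor from presheaves on the poset $B$ to $\Mod(R[B])$ that extends $x\mapsto R[xB]$. Its right adjoint is given by $\Psi(N)(x)=\hom(R[xB],N)$. Since $x$ is minimal in $B_{\geq\sigma(x)}$, the set
\[U(x)=B_{\geq\sigma(x)}\setminus\{x\}\]
is an up-set.

\begin{Lemma}\label{l:unit}
Let $X=\sigma(x)$. Then $\Phi(\one_x)\simeq S_X$ and $\Psi(S_X)\simeq\one_{B_{\geq X}}$. The cofiber of the unit $\one_x\to\Psi\Phi(\one_x)$ is $\one_{U(x)}$. The module $S_X$ is perfect.
\end{Lemma}
\begin{proof}
For a down-set $W$, we have $\Phi(\one_W)=\colim_{w\in W}R[wB]=R[W]$, because $\{w\in W\mid b\in wB\}$ has a least element for each $b\in W$. This gives $\Phi(\one_x)\simeq S_X$ and shows that $S_X$ is perfect.

The $B$-maps from the sets $wB$ to the two-element pointed set, which send $b$ to the base point exactly when $\sigma(b)\ngeq X$, are compatible with inclusions. They define a map $\one_B\to\Psi(S_X)$ that is an equivalence on $B_{\geq X}$, and $\Psi(S_X)$ vanishes elsewhere. Hence $\Psi(S_X)\simeq\one_{B_{\geq X}}$. At $x$, the unit picks out the quotient map $R[xB]\to S_X$ and so is an equivalence. Its cofiber is thus $\one_{U(x)}$.
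\end{proof}

Call a sequence $x_1,\ldots,x_m$ in $B$ \emph{clean} if $\hom(\one_{x_j},\one_{U(x_i)})=0$ for all $i,j$. By Lemma~\ref{l:unit}, $\Phi$ then restricts to an equivalence
\begin{equation}\label{eq:clean}
\langle\one_{x_1},\ldots,\one_{x_m}\rangle\simeq\langle S_{\sigma(x_1)},\ldots,S_{\sigma(x_m)}\rangle.
\end{equation}

\section{The realization theorem}
The following proposition is the inductive step. We keep the notation of Section~\ref{s:bands} and put $Y=\sigma(y)$. We write $\rho^*$ for pullback along $\rho$, both of modules and of presheaves.

\begin{Prop}\label{p:step}
Let $x_1,\ldots,x_m$ be clean in $B$, and let $K$ be a system of complexes on $B$ with $\til K\in\langle\one_{x_1},\ldots,\one_{x_m}\rangle$.
\begin{enumerate}
\item The functor $\rho^*\colon\Mod(R[B])\to\Mod(R[B'])$ is fully faithful, and $\rho^*S_{\sigma(x)}\simeq S_{\sigma(\iota(x))}$ for all $x\in B$.
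\item One has $\en(S_Y)\simeq R$ and $\hom(\rho^*S_X,S_Y)=0$ for all $X\in\Lambda(B)$.
\item There is an equivalence $\hom(S_Y,\rho^*N)\simeq\hom(\Phi(\til K)[2],N)$, natural in $N$.
\item The sequence $\iota(x_1),\ldots,\iota(x_m),y$ is clean in $B'$.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{eq:iota}, $\rho^*R[B]\simeq R[\iota(1)B']$, and $\iota(1)$ acts as the identity on each $\rho^*N$. Hence $\hom(L,N)\to\hom(\rho^*L,\rho^*N)$ is an equivalence for $L=R[B]$, and so for all $L$. Together with \eqref{eq:contraction}, this proves (1). As $B'_{\geq Y}=\{y\}$, we have $\Psi(S_Y)\simeq\one_y$, and (2) follows from Lemma~\ref{l:upset} with $U=\{y\}$.

Let $\rho_!$ be the left adjoint of $\rho^*$ on presheaves. For a down-set $W$ of $B'$, the formula for a left Kan extension gives $(\rho_!\one_W)(x)=R[W_x]$. Since $C\cap G=D$ and $C\cup G=B'\setminus\{y\}$, the presheaf $\one_y$ is the total cofiber of the square formed by $\one_D$, $\one_C$, $\one_G$ and $\one_{B'}$. Thus $(\rho_!\one_y)(x)$ is the total cofiber of
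\[\begin{array}{ccc}R[D_x]&\longrightarrow&R[C_x]\\ \downarrow&&\downarrow\\ R[G_x]&\longrightarrow&R[B'_x],\end{array}\]
naturally in $x$. Parts (1) and (2) of Lemma~\ref{l:topology} now yield
\begin{equation}\label{eq:push}
\rho_!\one_y\simeq\til K[2].
\end{equation}
The surjections $bB'\to\rho(b)B$ induce an equivalence $\rho^*\Psi(N)\simeq\Psi(\rho^*N)$, as both sides have homotopy groups $(\pi_*N)\rho(b)$ at $b$. Therefore,
\[\hom(S_Y,\rho^*N)\simeq\hom(\one_y,\rho^*\Psi(N))\simeq\hom(\Phi(\rho_!\one_y),N),\]
which proves (3).

We turn to (4). There is nothing to check for $U(y)=\emptyset$. The down-set $\iota(B)$ meets $U(\iota(x_i))$ in $\iota(U(x_i))$ by \eqref{eq:contraction}, and so Lemma~\ref{l:upset} gives
\[\hom(\one_{\iota(x_j)},\one_{U(\iota(x_i))})\simeq\hom(\one_{x_j},\one_{U(x_i)})=0.\]
It remains to prove that $\hom(\one_y,\one_{U(\iota(x_i))})=0$.

For $x\in B$, put $Z(x)=\rho\inv(x)\setminus\{\iota(x)\}$. The up-set $B'_x\setminus\iota(B)$ contains $y$, and its part below $y$ is contractible by Lemma~\ref{l:topology}(3). Hence $\hom(\one_y,\one_{B'_x\setminus\iota(B)})=0$ by Lemma~\ref{l:upset}. This last presheaf has a finite filtration whose layers are the $\one_{Z(w)}$ with $w\geq x$, each occurring once. By descending induction on $x$, we conclude that
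\begin{equation}\label{eq:fiber}
\hom(\one_y,\one_{Z(x)})=0\qquad(x\in B).
\end{equation}
Since $x_i$ is minimal in $B_{\geq\sigma(x_i)}$, equation \eqref{eq:contraction} gives a cofiber sequence
\[\one_{Z(x_i)}\to\one_{U(\iota(x_i))}\to\rho^*\one_{U(x_i)}.\]
The functor $\hom(\one_y,-)$ kills the first term by \eqref{eq:fiber}. By \eqref{eq:push}, it takes the third term to $\hom(\til K[2],\one_{U(x_i)})$. This vanishes because $\til K\in\langle\one_{x_1},\ldots,\one_{x_m}\rangle$ and the original sequence is clean.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{t:main}
Let $E_1,\ldots,E_n$ be exceptional over $R$. Then there exist a left regular band monoid $B$, distinct $X_1,\ldots,X_n\in\Lambda(B)$, integers $d_i$ and an equivalence
\[\langle E_1,\ldots,E_n\rangle\simeq\langle S_{X_1},\ldots,S_{X_n}\rangle\]
taking $E_i$ to $S_{X_i}[d_i]$. For every commutative $R_0$-algebra $k$, there is an equivalence of differential graded $k$-algebras
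\[\en_{kB}\Bigl(\bigoplus_ik_{X_i}[d_i]\Bigr)\simeq k\otimes_R\en\Bigl(\bigoplus_iE_i\Bigr).\]
\end{Thm}
\begin{proof}
We prove the first statement by induction, with the extra requirement that $X_i=\sigma(x_i)$ for a clean sequence $x_1,\ldots,x_n$. For $n=1$, take the trivial monoid.

Suppose that $B$, $x_1,\ldots,x_{n-1}$ and an equivalence $\Theta$ have been found for $E_1,\ldots,E_{n-1}$. Let $N$ be as in Lemma~\ref{l:glue}(1). By \eqref{eq:clean}, we have $\Theta(N)\simeq\Phi(F)$ with $F\in\langle\one_{x_1},\ldots,\one_{x_{n-1}}\rangle$. By Lemma~\ref{l:strict}, $F[d]\simeq\til K$ for some $d$ and $K$. Form $B'$ from $K$. Proposition~\ref{p:step} shows that $\rho^*S_{X_1},\ldots,\rho^*S_{X_{n-1}},S_Y$ is an exceptional sequence coming from a clean sequence in $B'$. It also shows that the object associated to $S_Y$ by Lemma~\ref{l:glue}(1) is $\rho^*\Theta(N)[d+2]$. By Lemma~\ref{l:glue}(2), $\rho^*\Theta$ extends to an equivalence taking $E_n$ to $S_Y[-d-2]$. This completes the induction.

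The second statement follows by extension of scalars, since the $S_{X_i}$ are perfect.
\end{proof}

Taking $R=\QQ$, we see that every exceptional sequence in a differential graded category over $\QQ$ is, up to shifts, a sequence of simple modules over a left regular band. If arbitrary complexes are allowed, then the quiver may have loops and cycles.

\begin{Cor}
Let $\Gamma$ be a finite dimensional $\QQ$-algebra such that $\Gamma/\rad(\Gamma)$ is a product of matrix algebras over $\QQ$. Then $\Gamma$ is realized by a perfect complex over $\QQ B$ for some left regular band monoid $B$.
\end{Cor}
\begin{proof}
The algebra $\Gamma'=\End_\Gamma(\bigoplus_i\Gamma/\rad^i(\Gamma))$, with $i$ running up to the Loewy length, is split and quasi-hereditary~\cite{DR}, and has $\Gamma$ as a corner. Its standard modules, suitably ordered, form an exceptional sequence, and they filter the projective modules. Apply Theorem~\ref{t:main} to this sequence.
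\end{proof}

\section{Lifting to the sphere spectrum}
Let $A=\ZZ Q/I$ and $g$ be as in the introduction. We say that $A$ \emph{lifts to $R$} if $R_0\otimes A\simeq R_0\otimes_R\til A$ for a connective $R$-algebra $\til A$.

\begin{Lemma}\label{l:lift.realize}
If $A$ lifts to $R$, then there are $B$, $X_v$ and $d_v$ for which the conclusion of Theorem~A holds over all commutative $R_0$-algebras.
\end{Lemma}
\begin{proof}
Lift $R_0\otimes\varepsilon_vA$ to a projective $\til A$-module $E_v$. Then $\hom(E_v,E_w)$ is a connective $R$-module whose base change to $R_0$ is the free module $R_0\otimes\varepsilon_wA\varepsilon_v$. By the Hurewicz theorem, it is free of the same rank. If the vertices are numbered so that each arrow decreases the label, then the $E_v$ form an exceptional sequence over $R$. Also, $k\otimes_R\en(\bigoplus_vE_v)\simeq k\otimes A$. Now apply Theorem~\ref{t:main} and take homotopy groups.
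\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $R$ be obtained by inverting the primes $p\leq g/2$. By Serre's theorems~\cite{Serre}, $\pi_q\Sph$ is finite for $q>0$ and has no $p$-torsion for $q<2p-3$. Hence $\pi_qR=0$ for $0<q\leq g-3$. By Lemma~\ref{l:lift.realize}, it suffices to show that $A$ lifts to $R$. We induct on the number of vertices, keeping $R$ and the upper bound $g$ fixed.

Let $v$ be a sink and $\varepsilon=\varepsilon_v$. Then $A$ is the triangular matrix ring formed from $A'=(1-\varepsilon)A(1-\varepsilon)$, the ring $\ZZ$ and the $A'$-module $M=\varepsilon A(1-\varepsilon)$. Projective $A'$-modules are projective over $A$, so an $A'$-module has the same projective dimension over both rings. By induction, $A'$ has a lift $\til A'$. As $M$ is the kernel of $\varepsilon A\to\ZZ_v$, there is a resolution $P_m\to\cdots\to P_0$ of $R_0\otimes M$ by finitely generated projective $R_0\otimes A'$-modules with $m\leq\max(g-1,0)$.

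Let $N_r$ be the complex $P_r\to\cdots\to P_0$, so that $N_{r+1}$ is the cofiber of a map $P_{r+1}[r]\to N_r$. Each $P_i$ lifts to a projective $\til A'$-module $\til P_i$. Suppose that $r<m$ and that $N_r$ has a connective lift $\til N_r$, and put $T=\hom(\til P_{r+1},\til N_r)$. The fiber of
\[T\to R_0\otimes_RT=\hom(P_{r+1},N_r)\]
is $(\tau_{\geq1}R)\otimes_RT$, which is $(g-2)$-connective. Since $r\leq g-2$, this map is onto on $\pi_r$. So the attaching map lifts, and hence so does $N_{r+1}$. We end with a lift $\til M$ of $R_0\otimes M$. The triangular matrix ring spectrum formed from $\til A'$, $R$ and $\til M$ lifts $A$.
\end{proof}

For Theorem~B we need the fact that exceptional objects always lift. This is an instance of standard obstruction theory, and we give a direct proof.

\begin{Prop}\label{p:lift.exceptional}
Let $R$ be any connective commutative ring spectrum and put $R_0=\pi_0R$. Let $\til\Gamma$ be a connective $R$-algebra and $\Gamma=R_0\otimes_R\til\Gamma$. If $E$ is a perfect $\Gamma$-module such that $R_0\to\en(E)$ is an equivalence, then $E\simeq R_0\otimes_R\til E$ for a perfect $\til\Gamma$-module $\til E$.
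\end{Prop}
\begin{proof}
The functor $W\mapsto W\otimes_{R_0}E$ from $\Mod(R_0)$ to $\Mod(\Gamma)$ is fully faithful, with right adjoint $\hom(E,-)$. Both functors lower connectivity by a bounded amount. Let $\mathcal T_c$ be the image of the $c$-connective $R_0$-modules. It is closed under extensions.

For a $\Gamma$-module $N$, put $\kappa(N)=\fib(R_0\otimes_RN\to N)$. We claim that $\kappa(\mathcal T_c)\subseteq\mathcal T_{c+2}$. We have $\kappa(N)=\Omega\otimes_{R_0}N$, where $\Omega=\fib(R_0\otimes_RR_0\to R_0)$ is $2$-connective. The ring $R_0\otimes_RR_0$ acts on each Postnikov layer of $\Omega$ through its $\pi_0$, which is $R_0$. So if $N\in\mathcal T_c$, then $(\tau_{\leq q}\Omega)\otimes_{R_0}N\in\mathcal T_{c+2}$ for all $q$. The maps from $\kappa(N)$ to these modules become arbitrarily highly connected. It follows that $\hom(E,\kappa(N))$ is $(c+2)$-connective and that the counit is an equivalence at $\kappa(N)$. This proves the claim.

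We construct $\til\Gamma$-modules $E=E^0\leftarrow E^1\leftarrow\cdots$ such that the induced map $\theta_m\colon R_0\otimes_RE^m\to E$ has fiber $N_m\in\mathcal T_{m+2}$. For $m=0$, use the claim. Given $E^m$, we have $\pi_0\hom(E,N_m[1])=0$. So there is a $\Gamma$-linear retraction $r\colon R_0\otimes_RE^m\to N_m$, and $\theta_m$ identifies $\fib(r)$ with $E$. Let $E^{m+1}$ be the fiber of the adjoint map $E^m\to N_m$. Factoring $r$ through $R_0\otimes_RN_m$ gives a fiber sequence
\[R_0\otimes_RE^{m+1}\xrightarrow{\theta_{m+1}}E\to\kappa(N_m).\]
Thus $N_{m+1}=\kappa(N_m)[-1]\in\mathcal T_{m+3}$.

The connectivity of the maps in the tower tends to infinity. Hence its limit $\til E$ is bounded below and $R_0\otimes_R\til E\simeq E$. To see that $\til E$ is perfect, shift it to be connective. Then $\pi_0\til E=\pi_0E$ is finitely generated, and we may replace $\til E$ by the fiber of a map from a finite free module that is onto on $\pi_0$. This lowers the Tor-amplitude of $E$ as long as it is positive. After finitely many steps $E$ is projective, and then so is $\til E$ by the Hurewicz theorem.
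\end{proof}

\begin{proof}[Proof of Theorem~B]
Lemma~\ref{l:lift.realize} shows that (3) implies (1). As the modules $\ZZ_X$ are perfect, (1) implies (2), and the statement over $\ZZ$ in (1) extends to all commutative rings. Suppose that $T\in\Perf(\ZZ M)$ realizes $A$, where $M$ is a monoid. The idempotents $\varepsilon_v$ split $T$ as $\bigoplus_vT_v$ with $\en(T_v)\simeq\ZZ$. By Proposition~\ref{p:lift.exceptional}, each $T_v$ lifts to a perfect $\Sph[M]$-module $\til T_v$. The ring spectrum $\til A=\en(\bigoplus_v\til T_v)$ is bounded below and $\ZZ\otimes_{\Sph}\til A\simeq A$. It is connective by the Hurewicz theorem, and so (3) holds.
\end{proof}

No primes are excluded in Theorem~A when $g\leq3$. Here is a small case.

\begin{Example}
Let $Q$ have arrows $\alpha_1,\alpha_2$ from $3$ to $2$ and $\beta_1,\beta_2$ from $2$ to $1$, and let $I=(\beta_1\alpha_1-m\beta_2\alpha_2)$ for an integer $m$. We obtain a left regular band with three distinguished simple modules. Over every field, the nonzero extension groups between distinct members of this triple have dimensions $2$, $2$ and $3$. There are nonzero classes in the first two groups whose Yoneda product vanishes in the third exactly when $m=0$ in the field. So the products can depend on the characteristic even when these dimensions do not.
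\end{Example}

\section{Small characteristic}
We prove Theorem~C by placing a sequence that cannot be lifted inside the derived category of some $\ZZ Q/I$. All embeddings in this section are fully faithful and linear over the ground ring. A \emph{triangular order} is a ring $A$, free of finite rank over $\ZZ$, with a complete set of orthogonal idempotents $\varepsilon_i$ such that $\varepsilon_iA\varepsilon_i=\ZZ$ and $\varepsilon_jA\varepsilon_i=0$ for $i<j$. Its finitely generated modules are perfect. If $A$ is a corner of $A'$, then induction embeds $\Perf(A)$ in $\Perf(A')$.

\begin{Lemma}\label{l:orders}
Let $A$ be a triangular order.
\begin{enumerate}
\item Let $E_1,\ldots,E_n$ be exceptional over $\ZZ$ and let $0\leq m\leq n$. Any embedding of $\langle E_1,\ldots,E_m\rangle$ in $\Perf(A)$ extends to an embedding of $\langle E_1,\ldots,E_n\rangle$ in $\Perf(A')$, for some triangular order $A'$ having $A$ as a corner.
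\item $A$ is a corner of some $\ZZ Q/I$ with $Q$ acyclic and $I$ admissible.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), we may assume that $n=m+1$. Up to a shift, the object $N$ of Lemma~\ref{l:glue}(1) maps to a complex $N_\bullet$ of finitely generated projective $A$-modules in degrees $r,\ldots,0$. Complexes of $A$-modules in these degrees are the modules over a triangular order $A_1$, namely the tensor product of $A$ with the path ring of a linear quiver modulo the paths of length two. Let $i$ be induction from the corner $A$ in degree $0$. Totalization gives a natural map $\hom_{A_1}(M,iL)\to\hom_A(\operatorname{Tot}M,L)$. It is an equivalence when $M=iA$ and when $M$ is a two-term complex $A\xrightarrow{1}A$. These are projective generators, so it is always an equivalence.

Let $A'$ be the triangular matrix ring formed from $A_1$, $\ZZ$ and the $A_1$-module $N_\bullet$. At its new vertex there is an exact sequence $0\to N_\bullet\to P\to S\to0$ with $P$ projective and $S$ of rank one. Then $\en(S)\simeq\ZZ$, $\hom(iL,S)=0$ and $\hom(S,iL)\simeq\hom_A(N_\bullet[1],L)$. Now (1) follows from Lemma~\ref{l:glue}(2).

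For (2), choose bases of the groups $\varepsilon_jA\varepsilon_i$ with $i\neq j$. For each basis element $a\in\varepsilon_jA\varepsilon_i$, adjoin a vertex $v_a$ and arrows $a'\colon i\to v_a$ and $a''\colon v_a\to j$, subject to $a''a'=a$. Additively, the resulting ring $A^+$ is the direct sum of $A$, the span of the new idempotents, and the groups $a'A$, $Aa''$ and $b'Aa''$. These last are copies of groups of the form $\varepsilon_iA$, $A\varepsilon_j$ and $\varepsilon_lA\varepsilon_j$. So $A^+$ is a triangular order with corner $A$. If $\mathcal J$ is its off-diagonal ideal, then $\mathcal J/\mathcal J^2$ is free on the $a'$ and $a''$. By the integral form of Gabriel's theorem~\cite[Theorem~4.4]{Steinberg}, $A^+$ is the path ring on these arrows modulo an admissible ideal.
\end{proof}

Fix a prime $p$. From now on $R$ is the $p$-complete sphere, so that $R_0=\ZZ_p$. The ring $\mathcal H=\FF_p\otimes_R\FF_p$ has as its homotopy the dual Steenrod algebra. Let $\tau_0$ generate $\pi_1\mathcal H$. If $p=2$, then $\tau_0^2\neq0$. If $p$ is odd, then $\pi_q\mathcal H=0$ for $2\leq q\leq2p-3$, and the $p$-fold Massey product $\langle\tau_0,\ldots,\tau_0\rangle$ is defined, single-valued and nonzero; see~\cite{Kochman} and~\cite[Example~3.3]{Angeltveit}. The next lemma adapts the argument given there for the Moore spectrum to several objects.

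Let $\Gamma$ be the ring of upper triangular matrices, indexed by $0,\ldots,p$, with diagonal entries in $\ZZ$ and the other entries in $\FF_p$.

\begin{Lemma}\label{l:moore}
There do not exist objects $\til E_0,\ldots,\til E_p$ of an $R$-linear stable $\infty$-category such that:
\begin{enumerate}
\item $\FF_p\otimes_R\en(\bigoplus_i\til E_i)\simeq\FF_p\otimes_\ZZ\Gamma$, compatibly with the idempotents;
\item $\hom(\til E_i,\til E_{i-1})\simeq R/p$ for $1\leq i\leq p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that they do, and put $\til\Gamma=\en(\bigoplus_i\til E_i)$. The homotopy of $\FF_p\otimes_R\til\Gamma$ lies in degrees $0$ and $1$, and its $\pi_0$ is the ring of upper triangular matrices over $\FF_p$. We obtain a map of $R$-algebras $\til\Gamma\to\Mat_{p+1}(\FF_p)$, and hence a map of differential graded $\FF_p$-algebras
\[\varphi\colon\FF_p\otimes_R\til\Gamma\to\Mat_{p+1}(\mathcal H).\]
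In position $(i-1,i)$, the first map is a map $R/p\to\FF_p$ that is bijective on $\pi_0$. By naturality of the Bockstein, it is bijective on mod $p$ homology in degree $1$. So there is a class $t_i$ of degree $1$ with $\varphi(t_i)=\tau_0e_{i-1,i}$, where $e_{ij}$ denotes a matrix unit.

An $r$-fold Massey product of classes of degree $1$ has degree $2r-2$. Therefore, $\langle t_1,\ldots,t_p\rangle$ is defined and zero, where for $p=2$ we mean $t_1t_2$. Hence $\langle\tau_0e_{01},\ldots,\tau_0e_{p-1,p}\rangle$ contains zero. This product is single-valued, since the choices in a defining system lie in degrees $3,5,\ldots,2p-3$. Its value is $\langle\tau_0,\ldots,\tau_0\rangle e_{0p}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The projective $\Gamma$-modules $E_i=e_{ii}\Gamma$, for $0\leq i\leq p$, form an exceptional sequence over $\ZZ$. We shall attach a rigid category to each consecutive pair in order to force condition (2) of Lemma~\ref{l:moore}.

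Let $P$ be the poset of nonempty faces of a triangulation of the Moore space $S^1\cup_pe^2$, with a least element $\wh0$ and a greatest element $\wh1$ adjoined. Let $\ZZ P$ be its incidence ring. The proof of Lemma~\ref{l:upset} is valid over $\ZZ$. Applying it to the up-sets $P$ and $P\setminus\{\wh0\}$ gives
\[\hom(\one_{\wh1},\one_{\wh0}[4])\simeq\FF_p.\]
The $\one_x$, listed along a linear extension, form an exceptional sequence. For $\wh 0<x<\wh 1$, replace $\one_x$ by the cofiber of $\hom(\one_{\wh1},\one_x)\otimes_\ZZ\one_{\wh1}\to\one_x$. This mutation produces an exceptional sequence that begins with $\one_{\wh0}[4],\one_{\wh1}$ and generates $\Perf(\ZZ P)$. By Lemma~\ref{l:glue}, this initial pair is equivalent to each pair $E_{i-1},E_i$.

Apply Lemma~\ref{l:orders}(1) to $E_0,\ldots,E_p$, then apply it once for each consecutive pair, and finally apply Lemma~\ref{l:orders}(2). We obtain $A=\ZZ Q/I$, with $Q$ acyclic and $I$ admissible, together with an embedding of $\langle E_0,\ldots,E_p\rangle$ in $\Perf(A)$. For each $1\leq i\leq p$, we also obtain an embedding of $\Perf(\ZZ P)$ in $\Perf(A)$ that takes $\one_{\wh0}[4],\one_{\wh1}$ to $E_{i-1},E_i$.

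Suppose that $\FF_p\otimes A$ is realized over $\FF_pM$ for a finite monoid $M$. Then $\Perf(\FF_p\otimes A)$ embeds in $\Perf(\FF_pM)$. Let $F_i$ be the image of $\FF_p\otimes_\ZZ E_i$. By~\cite[Proposition~3.1]{Rickard}, a perfect $\FF_pM$-complex with no self-extensions in degrees $1$ and $2$ lifts to a perfect $\ZZ_pM$-complex, uniquely up to isomorphism. Let $\wh F_i$ be the lift of $F_i$. By Nakayama's lemma, $\en(\wh F_i)\simeq\ZZ_p$.

We claim that $\hom(\wh F_i,\wh F_{i-1})\simeq\FF_p$. The $i$th embedding reduces to an embedding of $\Perf(\FF_pP)$ in $\Perf(\FF_pM)$. Lift the images of the indecomposable projectives to $\ZZ_pM$-complexes $L_x$, for $x\in P$. By Nakayama's lemma, $\hom(L_x,L_w)$ is $\ZZ_p$ if $x\leq w$ and is zero otherwise, and composites of generators are generators. Choose generators $u_x\colon L_{\wh0}\to L_x$. For $x\leq w$, there is a unique $u_{wx}\colon L_x\to L_w$ with $u_{wx}u_x=u_w$, and these maps identify $\en(\bigoplus_xL_x)$ with $\ZZ_pP$. The resulting embedding of $\Perf(\ZZ_pP)$ in $\Perf(\ZZ_pM)$ takes $\one_{\wh0}[4]$ and $\one_{\wh1}$ to lifts of $F_{i-1}$ and $F_i$. The claim follows from the uniqueness of lifts.

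By Proposition~\ref{p:lift.exceptional}, each $\wh F_i$ lifts to a perfect $R[M]$-module $\til E_i$. Condition (1) of Lemma~\ref{l:moore} holds by construction. The $R$-module $\hom(\til E_i,\til E_{i-1})$ is bounded below and has base change $\FF_p$ to $\ZZ_p$, so it is $R/p$ by the Hurewicz theorem. This contradicts Lemma~\ref{l:moore} and completes the proof.
\end{proof}

A corner $e(\FF_pM)e$ is realized by $e\FF_pM$, and any algebra derived equivalent to it is realized by the image of a tilting complex. So the algebras of Theorem~C have quiver presentations over $\ZZ$ in the sense of~\cite{Steinberg}, but are not derived equivalent to a corner of any finite monoid algebra. This includes all unital band algebras, since they are corners of the algebras obtained by adjoining an identity to the band.

\end{document}
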